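\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Stop}{\operatorname{Stop}}

\begin{document}
\begin{center}
{\LARGE\bf Semistability of locally indicable groups\\[4pt] with few free subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We prove that a finitely presented locally indicable group is semistable at infinity if it is generated by two elements, if it has no non-abelian free subgroup, or if it has a non-trivial amenable normal subgroup. This covers all finitely presented amenable left-orderable groups and all finitely presented subgroups of Thompson's group $F$. The results come from a combination theorem that requires no splitting: one relation between two subgroups, of any shape, is enough. The main tool is a finiteness theorem for stopping sets in locally indicable groups.
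\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a connected, locally finite CW complex. One calls $X$ \emph{semistable at infinity} when each of its ends is represented by a single proper homotopy class of proper rays. For one-ended $X$ this amounts to the Mittag-Leffler condition on the fundamental groups of the complements of larger and larger compact sets, and it makes the fundamental group at infinity independent of the base ray \cite{Mihalik83,Geoghegan08}. A finitely presented group is \emph{semistable at infinity} when its Cayley 2-complex is. The property depends only on the commensurability class of the group.

Whether every finitely presented group is semistable at infinity has been asked for more than forty years; see \cite{MihalikManual} for a survey. Most positive answers come from one of three sources. The first is geometry, as for hyperbolic groups and for Shepherd's theorem on cubulated groups \cite{Shepherd}. The second is an infinite finitely generated normal or commensurated subgroup of infinite index \cite{Mihalik83,ConnerMihalik14}. The third is a decomposition into pieces that are already understood, which is how one-relator, Artin and Coxeter groups are treated \cite{MihalikTschantz92a,MihalikTschantz92b,Mihalik96}. We show that for locally indicable groups there is a fourth source, namely the mere existence of relations.

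A group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. We call subgroups $H,K\leq G$ \emph{dependent} if the natural map $H*K\to G$ is not injective, and we call two elements dependent if the cyclic subgroups that they generate are. Our main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a finitely presented locally indicable group. Suppose that $G$ has a finite generating set $S$ such that the graph on $S$ whose edges are the dependent pairs is connected. Then $G$ is semistable at infinity.
\end{thm}

Nothing is assumed about the relations or about the subgroups generated by the dependent pairs. These subgroups may well be infinitely presented.

\begin{cor}\label{cor:classes}
A finitely presented locally indicable group $G$ is semistable at infinity in each of the following cases:
\begin{enumerate}
\item $G$ is generated by two elements.
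\item $G$ has no non-abelian free subgroup.
\item $G$ has a non-trivial normal subgroup with no non-abelian free subgroup, for instance an amenable one.
\end{enumerate}
\end{cor}

Amenable left-orderable groups are locally indicable \cite{Morris06}, so case (2) includes all the finitely presented ones. It also includes every finitely presented group of piecewise linear orientation-preserving homeomorphisms of $[0,1]$, and more generally every finitely presented subgroup of Monod's group $H$ of piecewise projective homeomorphisms of the line. Indeed, these groups are bi-orderable, hence locally indicable, and they have no non-abelian free subgroups \cite{BrinSquier85,Monod13}.

Hopf's question asks whether $H^2(G,\Z G)$ is free abelian for every finitely presented group $G$. The answer is positive whenever $G$ is semistable at infinity \cite{GeogheganMihalik85}, which gives the next statement.

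\begin{cor}
If $G$ is as in Theorem \ref{thm:main} or Corollary \ref{cor:classes}, then $H^2(G,\Z G)$ is free abelian.
\end{cor}

Part of Corollary \ref{cor:classes}(2) can be read off from the literature. If the first Betti number is at least two, then $G$ has a finitely generated normal subgroup with quotient $\Z$ \cite{BNS87}, and \cite{Mihalik83} applies. If the first Betti number is one, then $G$ is an ascending HNN extension of a finitely generated group \cite{BieriStrebel78}. Such extensions have been regarded since the 1980s as a promising place to look for a counterexample \cite{MihalikDepth}. They are known to be semistable when the base is finitely presented \cite{Mihalik85}, when the base is one-ended and semistable \cite{Mihalik86}, and when the extension has bounded depth \cite{MihalikDepth}. We need none of these hypotheses.

The same method yields a combination theorem. Earlier results of this kind ask for a splitting \cite{MihalikTschantz92b}, or for the two subgroups to have infinite intersection \cite{Mihalik86,Mihalik96}.

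\begin{thm}\label{thm:combination}
Let $G$ be a finitely presented locally indicable group generated by subgroups $A$ and $B$. Suppose that each of $A$ and $B$ is either infinite cyclic, or finitely presented, one-ended and semistable at infinity. Then $G$ is semistable at infinity.
\end{thm}

For example, let $A$ and $B$ be locally indicable groups of this kind, and let $r\in A*B$ be neither a proper power nor conjugate into a factor. Then the one-relator product $(A*B)/\langle\!\langle r\rangle\!\rangle$ is locally indicable and contains $A$ and $B$ \cite{Brodskii84,Howie82}, so it is semistable at infinity.

Theorems \ref{thm:main} and \ref{thm:combination} both follow from a statement about all finitely presented locally indicable groups. It says that in a counterexample, the subgroups that we understand would have to sit as freely as possible. Its shape is modelled on a theorem of Peterson and Thom about groups with positive first $\ell^2$-Betti number \cite{PetersonThom11}, although we use no $\ell^2$-methods.

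\begin{thm}\label{thm:structure}
Every finitely presented locally indicable group $G$ has a collection $\cP$ of subgroups with the following properties:
\begin{enumerate}
\item Each finitely presented, one-ended, semistable subgroup lies in a member of $\cP$. So does each non-cyclic subgroup generated by two dependent elements.
\item Distinct members of $\cP$ are not dependent.
\item If $P\in\cP$ and $x\in G-P$, then $P$ and $\langle x\rangle$ are not dependent.
\item If $G\in\cP$, then $G$ is semistable at infinity.
\end{enumerate}
\end{thm}

\begin{remk}
We do not settle the semistability question in general, or even for all locally indicable groups. Our arguments need a dependent pair or a semistable subgroup to get started, and Section \ref{sec:example} shows where they stop.
\end{remk}

Here is the idea of the proof. Remove a finite set $C$ from the Cayley complex, and consider a covering of the rest that has a section near infinity. Semistability says that the section extends to the complement of a finite set that depends on $C$ but not on the covering. Extend the section arbitrarily, and look at the finitely many edges along which it is broken. A relation that is far from $C$ cannot pass through exactly one broken edge. When only two subgroups are involved, we can arrange that all the relevant broken edges lie in one $G$-orbit, and then this constraint takes the following form.

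Let $B,Z\subseteq G$ be finite sets with $B\neq\emptyset$. Borrowing a term from coding theory, we call a finite set $F\subseteq G$ a \emph{$(B,Z)$-stopping set} if
\[
|gB\cap F|\neq1\qquad\text{for all }g\in G-Z.
\]
Write $\Stop(B,Z)$ for the union of all $(B,Z)$-stopping sets.

\begin{thm}\label{thm:stopping}
If $G$ is locally indicable, then $\Stop(B,Z)$ is finite. It is empty when $Z$ is empty.
\end{thm}

The second assertion is the unique product property of locally indicable groups, which goes back to Higman \cite{Higman40}. We prove the first assertion by refining his induction. It supplies a bound that is independent of the covering.

Section \ref{sec:prelim} sets up the language of sections and tame subgroups. Section \ref{sec:stopping} proves Theorem \ref{thm:stopping}, and Section \ref{sec:tame} uses it to construct tame subgroups. The other results stated above are deduced in Section \ref{sec:semistability}. Section \ref{sec:example} gives examples in which stopping sets cannot be bounded.

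\section{Preliminaries}\label{sec:prelim}

Throughout this section $G$ is an infinite, torsion-free, finitely presented group, and $X$ is the Cayley 2-complex of a finite presentation. The vertex set of $X$ is $G$, and $G$ acts on the left. We assume that the generators are non-trivial, distinct, and not inverse to one another.

\subsection{Semistability}

For a finite set $C\subseteq G$, let $X_C$ be the union of the closed cells that have no vertex in $C$. We call $C$ \emph{full} if $X_C$ is connected. When $G$ is one-ended, every finite set lies in a full one. The Mittag-Leffler characterization of semistability then reads as follows; see \cite[Theorem 2.1]{Mihalik83} or \cite[Section 16.1]{Geoghegan08}.

\begin{thm}\label{thm:ML}
Suppose that $G$ is one-ended. Then $G$ is semistable at infinity if and only if every full set $C$ lies in a full set $D$ with the following property: for each full set $E\supseteq D$ and each vertex $y\notin E$, the groups $\pi_1(X_D,y)$ and $\pi_1(X_E,y)$ have the same image in $\pi_1(X_C,y)$.
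\end{thm}

The property does not depend on $y$, because $X_E$ is connected. We also use the following special case of a theorem of Mihalik and Tschantz.

\begin{thm}[\cite{MihalikTschantz92b}]\label{thm:freeproduct}
A free product of two finitely presented groups that are semistable at infinity is semistable at infinity.
\end{thm}

\subsection{Sections and their defects}

For each pair $g,g'\in G$, choose an edge path $\gamma(g,g')$ from $g$ to $g'$. Since $G$ is torsion-free, we can make the choice $G$-equivariantly, with $\gamma(g',g)$ the reverse of $\gamma(g,g')$. We take $\gamma(g,g)$ to be constant, and $\gamma(g,gs)$ to be the edge labelled $s$ when $s$ is a generator of the presentation.

Let $C\subseteq G$ be finite and let $Y\to X_C$ be a covering. Our coverings are surjective, but they need not be connected.

\begin{defn}
A \emph{section} is a map $\sigma\colon G-C\to Y$ that chooses a lift of each vertex. It is \emph{parallel along} $\gamma(g,g')$ if this path lies in $X_C$ and lifts to a path from $\sigma(g)$ to $\sigma(g')$. For $w\in G$, the set of \emph{$w$-defects} of $\sigma$ is
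\[
\Delta_w(\sigma)=\{g\in G\mid \sigma\text{ is not parallel along }\gamma(g,gw)\}.
\]
We say that $\sigma$ is \emph{almost parallel} if it is parallel along all but finitely many edges. In that case every $\Delta_w(\sigma)$ is finite. Two sections are \emph{almost equal} if they differ at only finitely many vertices.
\end{defn}

If two sections are parallel along a path and agree at one end of it, then they agree at the other end.

A \emph{polygon} is a sequence $\Pi=(g_0,\dots,g_n)$ in $G$ with $g_n=g_0$. Its \emph{sides} are the paths $\gamma(g_{i-1},g_i)$, which together form a loop.

\begin{lem}\label{lem:polygon}
For every polygon $\Pi$ and every finite set $C$ there is a finite set $Z(\Pi,C)\subseteq G$ such that the loop of $g\Pi$ is null-homotopic in $X_C$ for all $g\notin Z(\Pi,C)$. For such $g$, no section of any covering of $X_C$ fails to be parallel along exactly one side of $g\Pi$.
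\end{lem}

\begin{proof}
The loop of $\Pi$ is null-homotopic in a finite subcomplex $K\subseteq X$. Let $Z(\Pi,C)$ be the set of $g$ for which $gK$ meets $C$. For any other $g$, each side of $g\Pi$ is homotopic in $X_C$ to the path formed by the remaining sides. So a section that is parallel along the remaining sides is parallel along that side too.
\end{proof}

\subsection{Tame subgroups}

\begin{defn}\label{defn:tame}
Let $H\leq G$ be generated by a finite set $T$. We call $H$ \emph{tame} if for each finite $C\subseteq G$ there is a finite $D\subseteq G$ with the following property: for every covering of $X_C$, every almost parallel section is almost equal to a section $\sigma'$ with $\Delta_w(\sigma')\subseteq D$ for all $w\in T$.
\end{defn}

The point is that $D$ depends neither on the covering nor on the section. From now on, with $C$ fixed, we call a subset of $G$ \emph{uniform} if it can be chosen independently of these data.

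\begin{lem}\label{lem:words}
In Definition \ref{defn:tame}, for each $w\in H$ the set $\Delta_w(\sigma')$ lies in a uniform finite set. Consequently tameness does not depend on $T$, and finitely generated subgroups of tame subgroups are tame.
\end{lem}

\begin{proof}
Write $w=w_1\cdots w_n$ with $w_i\in T\cup T^{-1}$, and let $\Pi=(1,w_1,w_1w_2,\dots,w,1)$. For $g$ outside a uniform finite set, $\sigma'$ is parallel along the first $n$ sides of $g\Pi$ and $g\notin Z(\Pi,C)$. Lemma \ref{lem:polygon} then gives $g\notin\Delta_w(\sigma')$.
\end{proof}

\begin{lem}\label{lem:tamesemistable}
If $G$ is a tame subgroup of itself, then $G$ is semistable at infinity.
\end{lem}

\begin{proof}
Let $T$ be the generating set of the presentation. First take $C=\emptyset$ and $Y=X\times\{0,1\}$. Sections correspond to subsets of $G$, and the almost parallel ones correspond to subsets with finite edge boundary. By tameness, each such subset differs by a finite set from one whose edge boundary lies in a fixed finite set of edges. There are only finitely many subsets of the latter kind, so $G$ has finitely many ends. Two-ended groups are semistable, so we may assume that $G$ is one-ended.

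Let $C$ be full, and let $D$ be a full set containing $C$ and the set from Definition \ref{defn:tame}. Take a full set $E\supseteq D$ and a vertex $y\notin E$. Let $Y\to X_C$ be the connected covering that corresponds to the image of $\pi_1(X_E,y)$. Then $X_E$ lifts to $Y$, and any extension of this lift to $G-C$ is an almost parallel section $\sigma$.

By tameness, $\sigma$ is almost equal to a section $\sigma'$ that is parallel along every edge of $X_D$. Both sections are parallel along the edges of the infinite connected complex $X_E$, so they agree on $G-E$. Hence every loop in $X_D$ based at $y$ lifts to a loop based at $\sigma(y)$, and therefore lies in the image of $\pi_1(X_E,y)$. Now apply Theorem \ref{thm:ML}.
\end{proof}

\begin{lem}\label{lem:semistabletame}
If $H\leq G$ is finitely presented, one-ended and semistable at infinity, then $H$ is tame.
\end{lem}

\begin{proof}
Let $X'$ be a Cayley 2-complex of $H$, with generating set $T$. There is an $H$-equivariant cellular map $f\colon X'\to X$ that sends the edge from $h$ to $hw$ to the path $\gamma(h,hw)$, for $w\in T$. Fix a finite set $C\subseteq G$, and let $g$ range over a set of representatives of $G/H$.

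The images of the cells of $X'$ have bounded diameter. So there are full sets $C_g\subseteq H$, all but finitely many of them empty, such that $gf$ maps $X'_{C_g}$ into $X_C$. Let $D_g\supseteq C_g$ be given by Theorem \ref{thm:ML} for $X'$. When $C_g=\emptyset$ we take $D_g=\emptyset$, which is allowed because $X'$ is simply connected.

Let $\sigma$ be an almost parallel section of a covering $Y\to X_C$. Choose full sets $E_g\supseteq D_g$, all but finitely many of them empty, such that $gE_g$ contains $gH\cap\Delta_w(\sigma)$ for all $w\in T$. Then $h\mapsto\sigma(gh)$ extends to a lift of $gf|_{X'_{E_g}}$ to $Y$. By the choice of $D_g$ and the lifting criterion, this extends further to a lift of $gf|_{X'_{D_g}}$. Use these lifts to define $\sigma'$ on the sets $g(H-D_g)$, and put $\sigma'=\sigma$ elsewhere.

The section $\sigma'$ is almost equal to $\sigma$. For $w\in T$, its $w$-defects lie in the uniform finite set $\bigcup_g(gD_g\cup gD_gw^{-1})$.
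\end{proof}

\section{Bounding stopping sets}\label{sec:stopping}

This section proves Theorem \ref{thm:stopping}. Here $G$ is any locally indicable group.

Let $K\leq G$ and let $\chi\colon K\to\Z$ be a homomorphism. By choosing representatives of $G/K$, we obtain a \emph{height function} $h\colon G\to\Z$ with
\[
h(gk)=h(g)+\chi(k)\qquad(g\in G,\ k\in K).
\]
A subset of $G$ is \emph{upper-finite} if, for every $m$, it has only finitely many elements of height at least $m$. It is \emph{lower-finite} if it is upper-finite for $-h$. An upper-finite set has heights bounded above, and a lower-finite set has heights bounded below. So the intersection of an upper-finite set and a lower-finite set is finite.

The following lemma provides the inductive step. We will use it again in Section \ref{sec:tame}, where the set $F$ is infinite.

\begin{lem}\label{lem:layers}
Let $B\subseteq K$ be finite and non-empty, and let $B_0\subseteq B$ be the subset on which $\chi$ is least. Suppose that Theorem \ref{thm:stopping} holds for $B_0$ and all finite sets $Z$. Then for each finite $Z\subseteq G$ there is an upper-finite set $D$ that contains every upper-finite set $F$ satisfying
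\begin{equation}\label{eq:stop}
|gB\cap F|\neq1\qquad\text{for all }g\in G-Z.
\end{equation}
If $Z$ is empty, then $D$ can be taken to be empty.
\end{lem}

\begin{proof}
Let $\mu$ be the value of $\chi$ on $B_0$. We define finite sets $Z_m$ and $D_m$ by descending induction on $m\in\Z$. Both are empty if $m-\mu$ exceeds the height of every element of $Z$. In general, put
\[
Z_m=h^{-1}(m-\mu)\cap\Big(Z\cup\bigcup_{j>m}D_jB^{-1}\Big),
\qquad
D_m=h^{-1}(m)\cap\Stop(B_0,Z_m).
\]
For each $m$, only finitely many of the sets $D_j$ with $j>m$ are non-empty. So $Z_m$ is finite, and $D_m$ is finite by hypothesis. Thus $D=\bigcup_mD_m$ is upper-finite. If $Z$ is empty, then all of these sets are empty.

Let $F$ be an upper-finite set satisfying \eqref{eq:stop}, and put $F_m=F\cap h^{-1}(m)$. We show that $F_m\subseteq D_m$ by descending induction. This is clear for large $m$, since then $F_m=\emptyset$.

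Suppose that $F_j\subseteq D_j$ for all $j>m$. It suffices to show that the finite set $F_m$ is a $(B_0,Z_m)$-stopping set, so let $g\notin Z_m$. If $h(g)\neq m-\mu$, then $gB_0$ misses $F_m$. If $h(g)=m-\mu$, then $g\notin Z$, and $gB$ misses $D_j$ for all $j>m$. The elements of $g(B-B_0)$ have height greater than $m$, so none of them lies in $F$. Hence $gB_0\cap F_m=gB\cap F$, and this set is not a singleton by \eqref{eq:stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stopping}]
We induct on $|B|$. If $B=\{b\}$, then every $(B,Z)$-stopping set lies in $Zb$.

Suppose that $|B|\geq2$. For $b\in B$, the $(B,Z)$-stopping sets are exactly the $(b^{-1}B,Zb)$-stopping sets, so we may assume that $1\in B$. The group $K=\langle B\rangle$ is non-trivial, so there is a surjection $\chi\colon K\to\Z$. This map is not constant on $B$. Hence the subsets of $B$ on which $\chi$ is least and greatest are both proper, and the theorem holds for them by induction.

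Apply Lemma \ref{lem:layers} to $\chi$ and to $-\chi$. We obtain an upper-finite set $D^+$ and a lower-finite set $D^-$, each containing every $(B,Z)$-stopping set. So $\Stop(B,Z)$ lies in the finite set $D^+\cap D^-$, which is empty when $Z$ is.
\end{proof}

\section{Constructing tame subgroups}\label{sec:tame}

From here until the end of Section \ref{sec:semistability}, $G$ is a non-trivial finitely presented locally indicable group. In particular it is infinite and torsion-free. The aim of this section is the following theorem.

\begin{thm}\label{thm:tame}
\leavevmode
\begin{enumerate}
\item\label{item:pair} A non-cyclic subgroup of $G$ generated by two dependent elements is tame.
\item\label{item:element} If $H$ is tame, $x\in G$, and $H$ and $\langle x\rangle$ are dependent, then $\langle H,x\rangle$ is tame.
\item\label{item:join} If $H$ and $K$ are tame and dependent, then $\langle H,K\rangle$ is tame.
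\end{enumerate}
\end{thm}

In each proof we fix a finite set $C\subseteq G$, a covering $Y\to X_C$, and an almost parallel section $\sigma$.

\subsection{Two dependent elements}

\begin{proof}[Proof of Theorem \ref{thm:tame}\ref{item:pair}]
Let $K$ be the subgroup in question, and choose a surjection $\chi\colon K\to\Z$ with height function $h$. Nielsen moves turn the given generators into generators $t,x$ with $\chi(t)=1$ and $\chi(x)=0$. These do not form a free basis, and $x\neq1$ because $K$ is not cyclic.

The Cayley graph of $K$ with respect to $t,x$ therefore contains an embedded cycle. Its vertices form a polygon $\Pi=(g_0,\dots,g_n)$. Let $B$ be the set of $k\in K$ such that the cycle crosses the edge from $k$ to $kx$, in either direction. Each of these edges is crossed once, and $B\neq\emptyset$ because $t$ has infinite order.

\smallskip
\emph{Step 1: Transport from above.}
Let $C_t$ be the set of $g$ for which $\gamma(g,gt)$ does not lie in $X_C$. This is a uniform finite set, and $C\subseteq C_t\subseteq\Delta_t(\sigma)$. The set
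\[
V=\{gt^{-i}\mid g\in\Delta_t(\sigma),\ i\geq0\}
\]
is upper-finite. Define a section $\sigma^+$ as follows. Put $\sigma^+=\sigma$ outside $V$, and also on $C_t-C$. Then work downwards along each coset of $\langle t\rangle$: for $g\in V-C_t$, let $\sigma^+(g)$ be the initial point of the lift of $\gamma(g,gt)$ that ends at $\sigma^+(gt)$. By construction $\Delta_t(\sigma^+)=C_t$.

The set $F=\Delta_x(\sigma^+)$ is contained in $\Delta_x(\sigma)\cup V\cup Vx^{-1}$, so it is upper-finite. Consider the uniform finite set
\[
Z=Z(\Pi,C)\cup\bigcup_iC_tg_i^{-1}.
\]
If $g\notin Z$, then $\sigma^+$ is parallel along all the sides of $g\Pi$ that are labelled $t^{\pm1}$. The number of sides along which it is not parallel is therefore $|gB\cap F|$, and Lemma \ref{lem:polygon} shows that this number is not $1$. By Theorem \ref{thm:stopping} and Lemma \ref{lem:layers}, there is a uniform upper-finite set $D^+$ with
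\[
\Delta_x(\sigma^+)\subseteq D^+.
\]

\smallskip
\emph{Step 2: Transport from below.}
Repeat Step 1 with $t^{-1}$ and $-h$ in place of $t$ and $h$. We obtain a section $\sigma^-$ that agrees with $\sigma$ outside a lower-finite set, and a uniform lower-finite set $D^-$, such that
\[
\Delta_t(\sigma^-)=C_t\qquad\text{and}\qquad\Delta_x(\sigma^-)\subseteq D^-.
\]

\smallskip
\emph{Step 3: Gluing at height $0$.}
Let $\sigma'$ be equal to $\sigma^+$ at heights $\geq0$, and to $\sigma^-$ at heights $<0$. Then $\sigma'$ is almost equal to $\sigma$. Right multiplication by $x$ preserves heights, so $\Delta_x(\sigma')$ lies in the uniform finite set
\[
\big(D^+\cap\{h\geq0\}\big)\cup\big(D^-\cap\{h<0\}\big).
\]

It remains to bound the $t$-defects. Let $D_0=(D^+\cup D^-)\cap h^{-1}(0)$, which is uniform and finite. Let $D_1$ be the set of vertices $y$ such that both of the rays $\{yx^i\mid i\geq0\}$ and $\{yx^i\mid i<0\}$ meet $D_0$. Since $x$ has infinite order, $D_1$ is also uniform and finite.

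Suppose that $y\notin C\cup D_1$ has height $0$. Then $\sigma^+$ and $\sigma^-$ are both parallel along all the paths $\gamma(yx^i,yx^{i+1})$ with $i\geq0$, or along all those with $i<0$. Both sections agree with $\sigma$ at all but finitely many vertices of height $0$. So they agree with each other far along that ray, and it follows that $\sigma^+(y)=\sigma^-(y)$.

We conclude that $\Delta_t(\sigma')\subseteq C_t\cup(C\cup D_1)t^{-1}$. Hence $K$ is tame.
\end{proof}

\subsection{Adjoining a dependent element}

\begin{proof}[Proof of Theorem \ref{thm:tame}\ref{item:element}]
Dependence forces $x\neq1$, so $\langle x\rangle\cong\Z$. Consider the graph with vertex set $G/H$ that has, for each $g\in G$, an edge $e_g$ from $gH$ to $gxH$. The normal form of a non-trivial element of the kernel of $H*\langle x\rangle\to G$ traces a closed path in this graph, of positive length and without backtracking. So the graph contains an embedded cycle, possibly of length one or two.

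Let $B$ be the set of $g$ such that $e_g$ belongs to this cycle. The cycle gives a polygon $\Pi$ with sides of two kinds. For each $g\in B$ there is one side joining $g$ and $gx$, and each of the remaining sides joins two elements of the same coset of $H$.

As $H$ is tame, Lemma \ref{lem:words} provides a section $\sigma'$, almost equal to $\sigma$, such that $\Delta_w(\sigma')$ lies in a uniform finite set for each $w\in H$. Hence there is a uniform finite set $Z\supseteq Z(\Pi,C)$ such that, for $g\notin Z$, the section $\sigma'$ is parallel along all sides of $g\Pi$ of the second kind.

The set $F=\Delta_x(\sigma')$ is finite. Lemma \ref{lem:polygon} shows that $|gB\cap F|\neq1$ for $g\notin Z$. So $F\subseteq\Stop(B,Z)$, which is a uniform finite set by Theorem \ref{thm:stopping}. Thus $\sigma'$ satisfies Definition \ref{defn:tame} for $x$ together with a finite generating set of $H$.
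\end{proof}

\subsection{Joining two tame subgroups}

\begin{proof}[Proof of Theorem \ref{thm:tame}\ref{item:join}]
Choose a relation $w_1\cdots w_n=1$ with $n\geq1$ as small as possible, whose letters come alternately from $H-\{1\}$ and $K-\{1\}$. Then $n$ is even, since otherwise conjugation would produce a shorter relation. Minimality also implies that the elements $g_i=w_1\cdots w_i$ with $0\leq i<n$ are distinct. Let $B$ be the set of these elements, and let $\Pi=(g_0,\dots,g_n)$. The sides of $\Pi$ are alternately \emph{$H$-sides} and \emph{$K$-sides}.

Let $\sigma_H$ and $\sigma_K$ be the sections given by the tameness of $H$ and of $K$. Both are almost equal to $\sigma$, so the set
\[
F=\{y\in G-C\mid\sigma_H(y)\neq\sigma_K(y)\}
\]
is finite. By Lemma \ref{lem:words} there is a uniform finite set $Z\supseteq Z(\Pi,C)$ such that, for $g\notin Z$, the section $\sigma_H$ is parallel along the $H$-sides of $g\Pi$ and the section $\sigma_K$ is parallel along its $K$-sides.

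We claim that $F$ is a $(B,Z)$-stopping set. Suppose instead that $g\notin Z$ and $gB\cap F=\{y\}$. Traverse the loop of $g\Pi$ from $y$, in the direction that begins with an $H$-side, and lift it starting at $\sigma_H(y)$. The two sections agree at every other corner of $g\Pi$, so the lift passes through their common value there. The last side is a $K$-side, so the lift ends at $\sigma_K(y)$. But the loop is null-homotopic in $X_C$, so $\sigma_K(y)=\sigma_H(y)$. This contradicts $y\in F$ and proves the claim.

Thus $F$ lies in the uniform finite set $\Stop(B,Z)$. For $w\in K$ we have
\[
\Delta_w(\sigma_H)\subseteq\Delta_w(\sigma_K)\cup F\cup Fw^{-1}.
\]
So $\sigma_H$ satisfies Definition \ref{defn:tame} for the union of finite generating sets of $H$ and $K$.
\end{proof}

\section{Semistability at infinity}\label{sec:semistability}

We now deduce the results stated in the introduction. They hold trivially for the trivial group, with $\cP=\emptyset$ in Theorem \ref{thm:structure}.

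\begin{proof}[Proof of Theorem \ref{thm:structure}]
For a non-trivial tame subgroup $H$, let $\widehat H$ be the union of the tame subgroups that contain $H$. Any two of these intersect non-trivially, so they are dependent, and by Theorem \ref{thm:tame}\ref{item:join} they generate a tame subgroup. Hence $\widehat H$ is a directed union of tame subgroups. In particular it is a subgroup, and each of its finite subsets lies in a tame subgroup containing $H$. Let $\cP$ be the collection of all the subgroups $\widehat H$.

Property (1) follows from Lemma \ref{lem:semistabletame} and Theorem \ref{thm:tame}\ref{item:pair}.

Suppose that $\widehat H$ and $\widehat K$ are dependent. A relation involves only finitely many elements, so there are dependent tame subgroups $H'\supseteq H$ and $K'\supseteq K$. The group $L=\langle H',K'\rangle$ is tame by Theorem \ref{thm:tame}\ref{item:join}. By directedness, $\widehat H=\widehat L=\widehat K$. This proves (2).

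In the same way, if $\widehat H$ and $\langle x\rangle$ are dependent, then some tame $H'\supseteq H$ and $\langle x\rangle$ are dependent. Theorem \ref{thm:tame}\ref{item:element} then gives $x\in\widehat H$, which proves (3).

Finally, if $G\in\cP$, then a finite generating set of $G$ lies in a tame subgroup. So $G$ is tame, and (4) follows from Lemma \ref{lem:tamesemistable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Z$ is semistable at infinity, so assume that $G$ is not cyclic.

We claim that some dependent pair in $S$ generates a non-cyclic group. If not, then adjacent vertices of the graph have a common non-trivial power. By connectedness, any two elements of $S$ have a common non-trivial power. Any two of them are then dependent, so they generate a cyclic group and commute. This makes $G$ a finitely generated torsion-free abelian group of rank one, contrary to our assumption.

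By Theorem \ref{thm:structure}(1), such a pair lies in some $P\in\cP$. If $a\in S\cap P$ and $b\in S$ are dependent, then so are $P$ and $\langle b\rangle$, and Theorem \ref{thm:structure}(3) gives $b\in P$. The graph is connected, so $S\subseteq P$. Hence $G=P$, and $G$ is semistable at infinity by Theorem \ref{thm:structure}(4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
In case (1), either $G$ is free and Theorem \ref{thm:freeproduct} applies, or the two generators are dependent and Theorem \ref{thm:main} applies. Case (2) is a special case of (3).

In case (3), let $N$ be the normal subgroup and choose $n\in N-\{1\}$. For any $s\in G-\{1\}$, the commutator subgroup of $\langle n,s\rangle$ lies in $N$. So $\langle n,s\rangle$ is not free of rank two, which means that $n$ and $s$ are dependent. Adding $n$ to any finite generating set of non-trivial elements gives a set to which Theorem \ref{thm:main} applies.
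\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:combination}]
If $A$ and $B$ are not dependent, then $G=A*B$ and Theorem \ref{thm:freeproduct} applies. So suppose that they are dependent. If both are cyclic, then Theorem \ref{thm:main} applies.

Otherwise we may assume that $A$ is one-ended, so that $A\leq P$ for some $P\in\cP$. Then $P$ and $B$ are dependent. If $B$ is cyclic, Theorem \ref{thm:structure}(3) gives $B\leq P$. If $B$ is one-ended, then it lies in a member of $\cP$, which must equal $P$ by Theorem \ref{thm:structure}(2). In both cases $G=P$, so $G$ is semistable at infinity.
\end{proof}

\section{Examples with unbounded stopping sets}\label{sec:example}

We finish by showing that Theorem \ref{thm:stopping} does not extend in either of the two directions that would be needed to go further by this method.

First, local indicability cannot be weakened to torsion-freeness. Promislow \cite{Promislow88} found a torsion-free virtually abelian group $G$ with a finite non-empty subset $S$ such that no element is a product of two elements of $S$ in exactly one way.

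\begin{prop}
In Promislow's group, $\Stop(S^{-1},\emptyset)=G$.
\end{prop}

\begin{proof}
For $g\in G$, the number $|gS^{-1}\cap S|$ counts the ways of writing $g=ss'$ with $s,s'\in S$, so it is never $1$. Thus $S$ is an $(S^{-1},\emptyset)$-stopping set. So are all its left translates, and these cover $G$.
\end{proof}

Second, it matters that the broken paths in Section \ref{sec:tame} lie in a single orbit. A relation involving three or more generators would lead to two or more orbits. With two orbits, the constraint on finite sets $F_1,F_2$ becomes
\[
|gB_1\cap F_1|+|gB_2\cap F_2|\neq1\qquad\text{for all }g\notin Z.
\]
Its solutions need not be bounded, even in a locally indicable group. For $B_1=B_2=\{1\}$, any pair with $F_1=F_2$ is a solution. A more geometric instance occurs in the Cayley complex of a closed hyperbolic surface group. There, the edges crossed by an embedded closed curve transverse to the 1-skeleton meet the boundary of every 2-cell an even number of times, and such curves can be arbitrarily large.

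Surface groups are of course semistable at infinity, but for reasons that Theorem \ref{thm:stopping} does not detect. The case that we leave open is that of a locally indicable group for which the collection $\cP$ of Theorem \ref{thm:structure} consists of proper subgroups, or is empty.

\end{document}
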